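\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\M}{\mathbf{M}}

\begin{document}
\title{A short proof that good sequences generate\\
  all absolutely continuous measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A set $R=(r_1<r_2<\dots)$ of positive integers is \emph{good} if, for
  each real $\alpha$, the sequence $(r_n\alpha)$ has a limit
  distribution $\mu_{R,\alpha}$ modulo $1$. Lesigne, Quas, Rosenblatt
  and Wierdl proved that if $R$ is good and $\log r_N=o(N)$, then each
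  probability measure which is absolutely continuous with respect to
  $\mu_{R,\alpha}$ equals $\mu_{S,\alpha}$ for some good $S\subset R$.

  We prove this theorem in less than two pages. After an application
  of Hoeffding's inequality, a single estimate shows that $S$ is good
  and identifies both its limit measure and its relative density,
  whether or not the Radon--Nikodym derivative is bounded. By a
  separate argument we then show that the theorem is true for every
  good set $R$, with no condition on its growth.
\end{abstract}

\tableofcontents

\section{Introduction, main results}

We write $\T=\mathbb R/\Z$, $\lambda$ for Lebesgue measure on $\T$, and
$\e(\beta)=e^{2\pi i\beta}$. The integral of $f$ against a measure
$\mu$ is $\mu(f)$. Averages are always taken over the index $n$:
\[
  \A_N a_n:=\frac1N\sum_{n=1}^N a_n .
\]
An infinite set $R\subset\N$ is identified with its increasing
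enumeration $(r_n)$, and $R(N):=R\cap[1,N]$.

\subsection{Good sets, limit measures}

\begin{defn}[Good set, represented measure]
  An infinite set $R\subset\N$ is \emph{good} if $\A_N\e(r_n\beta)$
  converges for every $\beta\in\T$.

  In this case the theorems of Weierstrass and Riesz give, for each
  $\alpha\in\T$, a Borel probability measure $\mu_{R,\alpha}$ with
  \begin{equation}\label{eq:mu}
    \lim_N\A_Nh(r_n\alpha)=\mu_{R,\alpha}(h)
    \quad\text{for every continuous }h.
  \end{equation}
  We say that $R$ \emph{represents} this measure at $\alpha$.
\end{defn}

The integers, the squares and the primes are good, and all three
represent $\lambda$ at each irrational point. Lesigne, Quas, Rosenblatt
and Wierdl\footnote{Lesigne, Quas, Rosenblatt and Wierdl 2022
  \cite{LQRW}. We follow their terminology. Section numbers refer to
  the arXiv text.} asked which other measures can be represented. They
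showed that atoms cannot occur at an irrational point. Cuny and
Parreau\footnote{Cuny and Parreau 2025 \cite{CP}.} showed that some
singular measures do occur. Our subject is the absolutely continuous
case.

\subsection{Main results}

The set $R$ is \emph{sublacunary} if $\#R(N)/\log N\to\infty$, or
equivalently $(\log r_N)/N\to0$. The \emph{relative mean} of
$S\subset R$ is $\M_R(S):=\lim_N\#S(N)/\#R(N)$, when the limit exists.

\begin{thm}[Representation by subsets of a sublacunary good set]
  \label{thm:main}
  Let $R$ be a sublacunary good set and let $\alpha\in\T$. Let $\nu$ be
  a Borel probability measure which is absolutely continuous with
  respect to $\mu_{R,\alpha}$, with Radon--Nikodym derivative $\rho$.

  Then some good set $S\subset R$ satisfies
  \[
    \mu_{S,\alpha}=\nu\qquad\text{and}\qquad
    \M_R(S)=1/\|\rho\|_{L^\infty(\mu_{R,\alpha})},
  \]
  where $1/\infty=0$.
\end{thm}

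For irrational $\alpha$ this is the main theorem of \cite{LQRW},
together with the value of the relative mean obtained there. With
$R=\N$ it says that every absolutely continuous probability measure is
represented at every irrational point. With $R=\N$ and $\alpha=a/q$ in
lowest terms it gives another theorem of \cite{LQRW}: every probability
measure on $\{b/q:1\le b\le q\}$ is represented at $a/q$.

Sections~\ref{sec:round} and~\ref{sec:proof} contain a complete proof
of Theorem~\ref{thm:main}. That proof needs so little from
sublacunarity that the hypothesis can be removed, at the cost of one
more argument.

\begin{thm}[No growth condition is needed]\label{thm:all}
  Theorem~\ref{thm:main} holds for every good set $R$.
\end{thm}

For arbitrary good sets, \cite{LQRW} obtains a representing set when
$\rho$ is a multiple of an indicator, and a representing weight for
general $\rho$. Theorem~\ref{thm:all} appears to be new. It is proved
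in Section~\ref{sec:all}, which is not used for
Theorem~\ref{thm:main}.

\subsection{Comparison with the earlier proof}

The only earlier proof of Theorem~\ref{thm:main} known to us is the
original one. It has three stages. First, a completeness theorem for
the Besicovitch seminorm and a closure theorem for good weights produce
a weight representing $\nu$.\footnote{\cite[Sections 3 and 5]{LQRW}.}
Second, a bounded weight whose partial sums grow fast enough is
replaced by a random set, with an error controlled through the
variance.\footnote{\cite[Section 6]{LQRW}.} Third, an unbounded weight
is multiplied by a decreasing factor. A summability theorem shows that
this preserves the limit measures, and the first stage is revisited so
that the product meets the growth requirement of the
second.\footnote{\cite[Section 8]{LQRW}.}

We keep two ideas from that proof. One is to use better and better
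approximations of $\rho$, suitably scaled down, on successive long
blocks; such pasting goes back to Marcinkiewicz.\footnote{Marcinkiewicz
  1939 \cite{Mar}.} The other is to select $S$ at random.

The simplification comes from fixing the scaling factors $c_k$
\emph{before} the approximations, with $c_k/c_{k-1}\to1$. An average
ending in the $k$th block is essentially carried by the blocks $k-1$
and $k$, and the one constant $c_k$ normalizes both. The exponential
sums of $S$ can therefore be compared directly with those given by a
fixed trigonometric polynomial. This comparison, \eqref{eq:key} below,
is just the triangle inequality. No representing weight is constructed,
and the completeness, closure and summability theorems all drop out, as
does the distinction between bounded and unbounded $\rho$. The random
step needs no variance estimate either, since any error bound $o(N)$
depending only on $R$ is enough.

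\section{Basic example, rounding}\label{sec:round}

Let $R$ be good and let $f=\sum_m b_m\e^m$ be a trigonometric
polynomial. Then
\begin{equation}\label{eq:L}
  L_f(\beta):=\lim_N\A_Nf(r_n\alpha)\e(r_n\beta)
  =\sum_m b_m\lim_N\A_N\e\bigl(r_n(m\alpha+\beta)\bigr)
\end{equation}
exists for every $\beta$, and \eqref{eq:mu} gives
\begin{equation}\label{eq:Lalpha}
  L_f(m\alpha)=\mu_{R,\alpha}(f\e^m)\quad\text{for every }m\in\Z.
\end{equation}
So if $0\le f\le1$, the numbers $f(r_n\alpha)$ behave like the
indicator of a good set whose limit measure at $\alpha$ is proportional
to $f\mu_{R,\alpha}$. To get an actual set we round them to $0$ or $1$.
For a complex sequence $z=(z_n)$, put
\[
  \|z\|_N:=\max_{\beta\in\T}\bigl|\A_Nz_n\e(r_n\beta)\bigr|.
\]

\begin{defn}[Rounding rate]
  A sequence $\epsilon_N\to0$ is a \emph{rounding rate} for $R$ if for
  each $p\in[0,1]^\N$ there is $x\in\{0,1\}^\N$ such that
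  $\|x-p\|_N\le\epsilon_N$ for all large $N$. How large $N$ must be may
  depend on $p$.
\end{defn}

\begin{lem}[Sublacunary sets have a rounding rate]\label{lem:round}
  Let $R$ be sublacunary.

  Then $\epsilon_N:=2\sqrt{(\log r_N)/N}+\pi/N$ is a rounding rate for
  $R$.
\end{lem}

\begin{proof}
  Let the $x_n\in\{0,1\}$ be independent with $\E x_n=p_n$, and put
  $Z_N(\beta):=\sum_{n\le N}(x_n-p_n)\e(r_n\beta)$. Hoeffding's
  inequality\footnote{Hoeffding 1963 \cite[Theorem 2]{Hoe}.} says that
  a sum of $N$ independent centered real variables, each confined to an
  interval of length $1$, has modulus at least $t$ with probability at
  most $2\exp(-2t^2/N)$. Applying it to the real and imaginary parts,
  we get
  \[
    P\bigl(|Z_N(\beta)|\ge2\sqrt{N\log r_N}\bigr)\le4r_N^{-4}
    \quad\text{for every }\beta.
  \]
  Since $r_N\ge N$, the series $\sum_Nr_N^2\cdot4r_N^{-4}$ converges.
  By the Borel--Cantelli lemma, almost surely, for all large $N$ we
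  have $|Z_N|<2\sqrt{N\log r_N}$ at all $r_N^2$ multiples of
  $r_N^{-2}$ in $\T$. Each $\beta$ is within $r_N^{-2}/2$ of such a
  point and $|Z_N'|\le2\pi r_N^2$, so
  $\max_\beta|Z_N(\beta)|\le2\sqrt{N\log r_N}+\pi=N\epsilon_N$.
\end{proof}

\subsection{Notes to Lemma~\ref{lem:round}}

This is the classical argument of Salem and Zygmund.\footnote{Salem and
  Zygmund 1954 \cite[Chapter IV]{SZ}.} Random selection of
equidistributed sets was used by Bourgain\footnote{Bourgain 1988
  \cite{Bou}.} and, inside a prescribed set, by
Neuwirth.\footnote{Neuwirth 1999 \cite{Neu}.} A finer form of the lemma
is in \cite[Section 6]{LQRW}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section we use only that $R$ is good and has a rounding rate
$(\epsilon_N)$. We abbreviate $\mu:=\mu_{R,\alpha}$.

\subsection{Construction of $S$}

Put $c_k:=\min\{k,\|\rho\|_{L^\infty(\mu)}\}$. Then $1\le c_k\le k$,
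$c_k/c_{k-1}\to1$, and $\min\{\rho,c_k\}\to\rho$ in $L^1(\mu)$. Choose
trigonometric polynomials $f_k$ with
\[
  0\le f_k\le c_k\qquad\text{and}\qquad f_k\to\rho\ \text{ in }L^1(\mu).
\]
To do so, approximate $\min\{\rho,c_k\}$ in $L^1(\mu)$ by a continuous
function with values in $[0,c_k]$, and approximate that function
uniformly by one of its Fej\'er means. Put $g_k:=f_k/c_k$ and, for
$k\ge2$,
\[
  h_{j,k}:=|c_kg_{k-1}-f_j|+|c_kg_k-f_j|.
\]
Because $c_k/c_{k-1}\to1$, both $c_kg_{k-1}$ and $c_kg_k$ tend to
$\rho$ in $L^1(\mu)$. Hence
\begin{equation}\label{eq:h}
  \lim_k\mu(h_{j,k})=2\mu(|\rho-f_j|)\quad\text{for every }j.
\end{equation}

Let $N_1:=0$. For $k\ge2$, take $N_k>\max\{N_{k-1},k^2\}$ so large that
\begin{equation}\label{eq:Nk}
  k\epsilon_N+\frac{kN_{k-1}}N+\A_Nh_{j,k}(r_n\alpha)
  \le\mu(h_{j,k})+\frac1k
  \quad\text{for all }N>N_k\text{ and }j\le k.
\end{equation}
This is possible because, by \eqref{eq:mu}, the left side tends to
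$\mu(h_{j,k})$ as $N\to\infty$. Define $p\in[0,1]^\N$ by
\[
  p_n:=g_k(r_n\alpha)\quad\text{for }N_k<n\le N_{k+1}.
\]
Take $x\in\{0,1\}^\N$ with $\|x-p\|_N\le\epsilon_N$ for all large $N$,
and let $S:=\{r_n:x_n=1\}$.

\subsection{$S$ is good and represents $\nu$}

For given $N$ let $k=k(N)$ be the index with $N_k<N\le N_{k+1}$, and
put
\[
  \Phi_N(\beta):=c_k\A_Nx_n\e(r_n\beta)
  =\frac{c_k}N\sum_{s\in S(r_N)}\e(s\beta).
\]
Fix $j$ and $\beta$, and let $N$ be large, so that in particular $k>j$.
The quantity $|c_kp_n-f_j(r_n\alpha)|$ is at most $k$ for
$n\le N_{k-1}$, and at most $h_{j,k}(r_n\alpha)$ for $N_{k-1}<n\le N$.
So \eqref{eq:Nk} gives
\begin{equation}\label{eq:key}
  \begin{split}
    \bigl|\Phi_N(\beta)-\A_Nf_j(r_n\alpha)\e(r_n\beta)\bigr|
    &\le c_k\|x-p\|_N+\A_N|c_kp_n-f_j(r_n\alpha)|\\
    &\le\mu(h_{j,k})+\frac1k .
  \end{split}
\end{equation}
Letting $N\to\infty$ and using \eqref{eq:L} and \eqref{eq:h}, we obtain
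\[
  \limsup_N\bigl|\Phi_N(\beta)-L_{f_j}(\beta)\bigr|\le2\mu(|\rho-f_j|).
\]
The right side tends to $0$ as $j\to\infty$. Hence $(\Phi_N(\beta))_N$
is a Cauchy sequence, and its limit is
$\Phi(\beta):=\lim_jL_{f_j}(\beta)$. By \eqref{eq:Lalpha},
\begin{equation}\label{eq:coeff}
  \Phi(m\alpha)=\lim_j\mu(f_j\e^m)=\nu(\e^m)\quad\text{for every }m\in\Z.
\end{equation}

In particular $\Phi_N(0)\to1$, that is, $\#S(r_N)\sim N/c_k$. Since
$N/c_k\ge k$, the set $S$ is infinite, and
$\M_R(S)=\lim_k1/c_k=1/\|\rho\|_{L^\infty(\mu)}$. The sets $S(r_N)$ run
through all initial segments of $S$, and the average of $\e(s\beta)$
over $S(r_N)$ is $\Phi_N(\beta)/\Phi_N(0)$, which tends to
$\Phi(\beta)$. Thus $S$ is good. By \eqref{eq:coeff} the measures
$\mu_{S,\alpha}$ and $\nu$ have the same Fourier coefficients, so they
are equal. \qed

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

In view of Section~\ref{sec:proof}, we only have to replace
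Lemma~\ref{lem:round} by the following.

\begin{prop}[Good sets have a rounding rate]\label{prop:round}
  Let $R$ be a good set.

  Then $R$ has a rounding rate.
\end{prop}

The grid in Lemma~\ref{lem:round} may now have too many points. We use
instead a number of arcs which does not depend on $N$. For a closed arc
$I\subset\T$, put
\[
  \|z\|_{N,I}:=\max_{\beta\in I}\bigl|\A_Nz_n\e(r_n\beta)\bigr|.
\]

\begin{lem}[No sequence is large on many arcs]\label{lem:arcs}
  Let $R$ be a good set and let $m\in\N$.

  Then there are $q,K\in\N$ and closed arcs $I_1,\dots,I_m$ of length
  $1/q$ such that
  \[
    \sum_{i=1}^m\|z\|_{N,I_i}\le\sqrt{m+1}
    \quad\text{whenever }N\ge K\text{ and }\sup_n|z_n|\le1.
  \]
\end{lem}

\begin{proof}
  The functions $\phi_N(\beta):=\A_N\e(r_n\beta)$ converge everywhere.
  Since $\lambda(|\phi_N|^2)=1/N$, Fatou's lemma shows that their limit
  is $0$ almost everywhere. So the continuous functions
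  \[
    \Psi_N(\beta_1,\dots,\beta_m):=\sum_{i,j=1}^m|\phi_N(\beta_i-\beta_j)|
  \]
  converge everywhere on $\T^m$, and their limit is $m$ almost
  everywhere. The closed sets
  \[
    F_K:=\bigl\{b\in\T^m:|\Psi_N(b)-\Psi_{N'}(b)|\le1
    \text{ for all }N,N'\ge K\bigr\}
  \]
  cover $\T^m$. By Baire's theorem some $F_K$ contains a product
  $I_1\times\dots\times I_m$ of closed arcs of a common length $1/q$.
  For $N\ge K$ we have $\Psi_N\le m+1$ almost everywhere on this
  product, and then everywhere on it by continuity.

  Let $\beta_i\in I_i$ be a point where $\|z\|_{N,I_i}$ is attained.
  For suitable $u_i$ of modulus $1$, the Cauchy--Schwarz inequality
  gives
  \[
    \sum_i\|z\|_{N,I_i}=\A_Nz_n\sum_iu_i\e(r_n\beta_i)
    \le\Bigl(\A_N\Bigl|\sum_iu_i\e(r_n\beta_i)\Bigr|^2\Bigr)^{1/2}.
  \]
  Expanding the square bounds the right side by
  $\Psi_N(\beta_1,\dots,\beta_m)^{1/2}\le\sqrt{m+1}$.
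\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
  We use McDiarmid's inequality:\footnote{McDiarmid 1989 \cite{McD}.}
  if $F$ is a function of $N$ independent variables, and changing one
  variable changes $F$ by at most $b$, then
  $P(F\ge\E F+t)\le\exp(-2t^2/(Nb^2))$ for $t>0$. With $b=2/N$, it
  shows that independent variables $z_n$ in the closed unit disc satisfy
  \begin{equation}\label{eq:conc}
    P\bigl(\|z\|_{N,I}\ge\E\|z\|_{N,I}+N^{-1/4}\bigr)\le e^{-\sqrt N/2},
  \end{equation}
  where $I$ is a closed arc or all of $\T$.

  Let the $\xi_n$ be independent and uniform on the unit circle, and
  put $d_N:=\E\|\xi\|_N$. We first show that $d_N\to0$. Fix $m$ and
  take $q,K$ from Lemma~\ref{lem:arcs}. For each $\gamma$ the sequence
  $(\xi_n\e(r_n\gamma))$ has the same law as $\xi$, so
  $\E\|\xi\|_{N,I}$ is the same for all arcs $I$ of length $1/q$. By
  the lemma, this common value is at most $\sqrt{m+1}/m$ when $N\ge K$.
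  Cover $\T$ by $q$ such arcs and apply \eqref{eq:conc} to each. Since
  $\|\xi\|_N\le1$, we get
  \[
    d_N\le\frac{\sqrt{m+1}}m+N^{-1/4}+qe^{-\sqrt N/2}
    \quad\text{for }N\ge K.
  \]
  Letting $N\to\infty$ and then $m\to\infty$ gives $d_N\to0$.

  Now let $p\in[0,1]^\N$. Take independent pairs
  $(x_n,\theta_n)\in\{0,1\}\times\T$ such that $\E x_n=p_n$ and, given
  $x_n$, the point $\theta_n$ has density
  $1+(x_n-p_n)\cos2\pi\theta$. This density has expectation $1$, so the
  variables $\xi_n:=\e(\theta_n)$ are independent and uniform on the
  unit circle. Also $\E(\xi_n\mid x)=(x_n-p_n)/2$. Jensen's inequality
  for the seminorm $\|\cdot\|_N$ therefore gives
  $\E\|x-p\|_N\le2d_N$. By \eqref{eq:conc} with $I=\T$ and the
  Borel--Cantelli lemma, almost surely
  \[
    \|x-p\|_N\le2d_N+N^{-1/4}\quad\text{for all large }N.
  \]
  The right side does not depend on $p$ and tends to $0$, so it is a
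  rounding rate.
\end{proof}

\subsection{Notes to Proposition~\ref{prop:round}}

Baire's theorem and the almost everywhere vanishing of $\lim_N\phi_N$
are combined in \cite[Section 4]{LQRW} for the opposite purpose, namely
to show that certain measures cannot be represented. The last step of
Lemma~\ref{lem:arcs} is the Hal\'asz--Montgomery form of Bessel's
inequality. Passing from an arc to the circle by translation
invariance, and comparing bounded centered coefficients with uniform
ones, are standard devices for random Fourier series.\footnote{See
  Kahane 1985 \cite{Kah} and Marcus and Pisier 1981 \cite{MP}.}

\section{Examples}

\subsection{A good set which is not sublacunary}

Let $R$ be the union over $k\ge1$ of the blocks
$\{2^{k^3}+1,\dots,2^{k^3}+k\}$. Its first $N$ elements meet
$O(\sqrt N)$ blocks. For $\beta\ne0$, the sum of $\e(r\beta)$ over any
run of consecutive integers has modulus at most $2/|1-\e(\beta)|$, so
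$\A_N\e(r_n\beta)\to0$. Thus $R$ is good and represents $\lambda$ at
every irrational point. Along $N=k(k+1)/2$ we have
$(\log r_N)/N\to\infty$. So Theorem~\ref{thm:all} applies to $R$, while
Theorem~\ref{thm:main} does not.

\subsection{A set with no rounding rate}

Proposition~\ref{prop:round} is false for arbitrary sets. Take
$r_n=10^n$ and $p_n=1/2$. Given $x\in\{0,1\}^\N$, choose $\beta$ whose
$(n+1)$st decimal digit is $0$ if $x_n=1$ and $5$ if $x_n=0$. Each term
$(x_n-p_n)\e(r_n\beta)$ then has real part at least
$\frac12\cos(\pi/5)$, so $\|x-p\|_N\ge\frac12\cos(\pi/5)$ for every
$N$.

\end{document}
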